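# Polynomiality of the faithful dimension for connected algebraic groups over finite truncated valuation rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardestani, Mallahi-Karai, Rumiantsau and Salmasian asked for a polynomial-type formula for the faithful dimension of $G(R)$, where $G$ is unipotent and $R$ is a finite truncated valuation ring. We prove such a formula for every affine group scheme $G$ of finite type over $\mathbb Z$ with connected generic fibre. It holds simultaneously for all lengths $d\ge2$, all ramification indices and all residue degrees, once the residue characteristic exceeds a constant depending only on $G$. The main step is a first-order description of inducing data for the irreducible representations of $G(R)$, which needs no exponential map on $R$. We also compute the exact least degree of a representation of $G(R)$ lying over a given coadjoint orbit of the residue field.

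## 1. Introduction

For a finite group $\Gamma$, let $m_{\mathrm{faithful}}(\Gamma)$ be the least degree of a complex representation with trivial kernel. For $p$-groups this is the essential dimension over $\mathbb C$ [KM]. For congruence quotients of arithmetic groups, lower bounds on it enter the proof of expansion [BG].

Let $R=\mathcal O/\mathfrak p^d$, where $\mathcal O$ is the ring of integers of a non-archimedean local field. Denote its maximal ideal by $\mathfrak m$ and its residue field by $\mathbb F_q$, with $q=p^f$. Define $1\le e\le d$ by $pR=\mathfrak m^e$. We study $m_{\mathrm{faithful}}(G(R))$ for a fixed group scheme $G$ as $R$ varies.

For $G$ attached to a nilpotent Lie ring, the problem was taken up in [BMS19, BMRS]. The latter paper proves that $m_{\mathrm{faithful}}(G(\mathbb F_q))=fg(q)$ for large $p$. The polynomial $g$ comes from a finite list, and is selected by Frobenius conditions on $p$ and congruence conditions on $f$. Its Conjecture 1.2 predicts that
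$$m_{\mathrm{faithful}}(G(R))=f\sum_{\ell=0}^{e-1}g(q^{d-\ell}),\tag{1.1}$$
and this is verified there for $e=1$ and for two families of Lie rings.

Beyond the unipotent case, there are lower bounds for Chevalley groups [BKMS] and an exact value for the affine group of the line [BMS16]. Jackson [Ja] obtained a finite list of polynomials containing the character degrees of $G(R)$ when $p$ and $d$ are fixed.

Our main result treats all connected groups and all ramification indices. Let $Z$ be the centre of $G$, and set
$$B:=Z\cap[G,G],\qquad l:=\dim B.$$
Let $z(R)$ be the minimal number of generators of the abelian group $Z(R)$, and set $\kappa:=z(R)-fel$. For large $p$ we have $\kappa\ge0$, because $Z(R)$ contains a copy of $R^l$.

We call $\varphi(T;\mathbf x)$, for $\mathbf x\in\mathbb Z_{\ge0}^k$, a *Presburger polynomial* if it has the following form. The domain is divided into finitely many pieces by linear inequalities and congruences. On each piece $\varphi$ is a finite sum $\sum_jc_jT^{a_j(\mathbf x)}$, where $c_j\in\mathbb Q$ and the $a_j$ are affine functions taking non-negative integer values there.

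**Theorem 1.1.** *Let $G$ be an affine group scheme of finite type over $\mathbb Z$ with connected generic fibre. Then there exist*

*(a) a constant $M=M(G)$,*

*(b) a partition $\{\mathscr Q_1,\dots,\mathscr Q_r\}$ of the prime powers $p^f$ with $p>M$, and*

*(c) Presburger polynomials $g_i(T;d,\ell)$ and $h_i(T;d,e,\kappa)$ for $1\le i\le r$,*

*such that every finite truncated valuation ring $R$ with $d\ge2$ and $q\in\mathscr Q_i$ satisfies*
$$m_{\mathrm{faithful}}(G(R))=\kappa+h_i(q;d,e,\kappa)+f\sum_{\ell=0}^{e-1}g_i(q;d,\ell).$$
*If $B$ is connected, then each $\mathscr Q_i$, viewed as a set of pairs $(p,f)$, can be taken to be a finite union of products of a Frobenius set and an arithmetic progression.*

Frobenius sets and arithmetic progressions are understood as in [BMRS]. The group $B$ is connected for every solvable $G$, and for every $G$ with trivial or unipotent centre. When $B$ is disconnected we prove that the partition is finite, but we do not prove that it is of Frobenius type.

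In particular, the faithful dimension depends on $R$ only through $(d,p,e,f)$ and $z(R)$. For unipotent $G$ one can take $h_i=0$ (Remark 5.1). Even then the theorem does not assert (1.1), since its exponents need not be functions of $d-\ell$. Example 6.2 shows that this extra freedom is necessary.

The second result makes the formula explicit in many cases (Corollary 6.1). Let $\mathfrak g$ be the Lie algebra of $G$. The kernel of $G(R)\to G(R/\mathfrak m^{d-1})$ is $\mathfrak g(\mathbb F_q)$, so its characters $\psi_\lambda$ are indexed by $\lambda\in\mathfrak g^*(\mathbb F_q)$. Let $2r(\lambda)$ be the rank of the form $\lambda([\cdot,\cdot])$, that is, of the commutator matrix at $\lambda$.

**Theorem 1.2.** *Let $G$ be as in Theorem 1.1, let $p$ be sufficiently large in terms of $G$, and let $d\ge2$. For every $\lambda\in\mathfrak g^*(\mathbb F_q)$, the least degree of an irreducible representation of $G(R)$ lying over $\psi_\lambda$ is*
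$$|G(\mathbb F_q)\cdot\lambda|\;q^{(d-2)r(\lambda)}.$$

We now describe the method. The arguments of [BMRS] rest on the Lazard correspondence. This is unavailable here, because the congruence subgroups of $G(R)$ can have unbounded nilpotency class and $e$ can exceed $p$.

Instead we run Clifford theory inside the family of subgroups cut out by associative subalgebras of $\operatorname{End}_R\mathfrak g(R)$. This is suggested by Halasi's theorem on algebra groups [Ha], first asserted by Gutkin. Although there is no logarithm, a logarithm *of commutators* can be defined by a formula of bounded length, and so it transfers from residue characteristic zero. It keeps the relevant stabilizers inside the family, however many Clifford steps are needed.

The faithful dimension then becomes a definable minimum. Encoding representations by definable inducing data is an idea of [HMR], developed further in [SZ]. The reduction to bases of least weight follows [BMS19].

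## 2. Admissible subgroups of $G(R)$

From now on $d\ge2$, and $p$ is larger than a constant depending only on $G$. Put $n:=\dim G$. After inverting an integer we may assume the following.

- $G$ is a smooth closed subgroup of a general linear group, with connected fibres.
- $Z=\ker\operatorname{Ad}$ is smooth. Its Lie algebra is denoted by $\mathfrak z$.
- $B=B_u\times C$, where $C$ is finite étale of order prime to $p$, and $\log$ identifies $B_u$ with the vector group $\mathfrak b$ of rank $l$.

The space $\mathfrak z(\mathbb F_q)$ is both the centre of $\mathfrak g(\mathbb F_q)$ and the fixed space of $G(\mathbb F_q)$, since these first-order statements hold over every field of characteristic zero.

Set $\Gamma:=G(R)$ and $\Gamma_i:=\ker(\Gamma\to G(R/\mathfrak m^i))$. A uniformizer $\varpi$ gives *leading term* isomorphisms $\Gamma_i/\Gamma_{i+1}\cong\mathfrak g(\mathbb F_q)$ for $1\le i<d$. They carry commutators $[g,a]:=gag^{-1}a^{-1}$ to brackets. For $\gamma\in\Gamma_{d-1}$ put $\log\gamma:=\gamma-1$.

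Fix an additive character $\psi$ of $R$ that is nontrivial on $\mathfrak m^{d-1}$. Every character of $\mathfrak g(R)$ is $\psi\circ\lambda$ for some $\lambda\in\mathfrak g^*(R)$. It is trivial on a submodule exactly when $\lambda$ vanishes there. For $\lambda\in\mathfrak g^*(\mathbb F_q)$ we set $\psi_\lambda(1+\varpi^{d-1}X):=\psi(\varpi^{d-1}\lambda(X))$.

We use the Denef–Pas language, whose sorts are the valued field, the residue field and the value group. The ring $R$ is interpretable with $d$ as a parameter. A submodule of $R^k$ has at most $k$ generators, so one can quantify over submodules. Their lengths and elementary divisors are definable by the Smith normal form. We need two classical facts.

**(T)** A sentence that holds in $k((t))$ for every field $k$ of characteristic zero holds in every local field of sufficiently large residue characteristic. This is the Ax–Kochen–Ershov principle [AK, Pas].

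**(Q)** Allow arbitrary extra predicates on the residue field. In large residue characteristic, a formula whose free variables $\mathbf x$ lie in the value group is equivalent to a finite disjunction $\bigvee_j(\sigma_j\wedge\phi_j(\mathbf x))$. Here the $\sigma_j$ are sentences about the residue field and the $\phi_j$ are Presburger formulas. This follows from the elimination of valued field quantifiers [Pas, Theorem 4.1], [CL, §2.1].

For an $R$-subalgebra $\mathcal A\subseteq\operatorname{End}_R\mathfrak g(R)$, not necessarily unital, set
$$G_{\mathcal A}:=\{g\in G(R):\operatorname{Ad}g-1\in\mathcal A\}.$$
By the Cayley–Hamilton theorem this is a subgroup. We call such subgroups *admissible*. They contain $Z(R)=G_0$ and are closed under intersection.

For admissible $S$, let $\mathcal A(S)$ be the $R$-span of the elements $\operatorname{Ad}g-1$ with $g\in S$. It is a subalgebra, and $S=G_{\mathcal A(S)}$. Put
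$$L(S):=\{X\in\mathfrak g(R):\operatorname{ad}X\in\mathcal A(S)\}.$$
For a subgroup $T$ and a submodule $\mathfrak a$, let $[T,\mathfrak a]$ be the span of the $(\operatorname{Ad}g-1)X$ with $g\in T$ and $X\in\mathfrak a$. Finally, put $E(x):=\sum_{i\le n^2}x^i/i!$.

**Proposition 2.1.** *Let $S$ be admissible. Let $Y\subseteq P$ be admissible normal subgroups of $S$ with $\mathcal A(P)$ nilpotent. Put $\mathfrak y:=L(Y)$ and $\mathfrak u:=L(P)$.*

*(a) The image of $S$ in $G(\mathbb F_q)$ is $H(\mathbb F_q)$, where $H$ is an algebraic subgroup defined by equations whose degree is bounded in terms of $G$. Moreover, $|S\cap\Gamma_1|=|L(S)\cap\mathfrak m\mathfrak g(R)|$.*

*(b) We have $[\mathfrak u,\mathfrak y]\subseteq[S,\mathfrak y]\subseteq\mathfrak y$. Let*
$$\mathfrak v:=\{X\in\mathfrak u:\mathfrak mX+[\mathfrak u,X]\subseteq\mathfrak y\}/\mathfrak y.$$
*The relation $\operatorname{Ad}a\in E(\operatorname{ad}X)(1+\mathcal A(Y))$ defines an injective $S$-equivariant homomorphism $\varepsilon:X\mapsto aY$ from $\mathfrak v$ to the centre of $P/Y$. Writing $X_a$ for a representative of $\varepsilon^{-1}(aY)$, we have*
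$$(\operatorname{Ad}a-1)X_{a'}\equiv[X_a,X_{a'}]\pmod{[S,\mathfrak y]}.$$

*For an $S$-stable subspace $\mathfrak w\subseteq\mathfrak v$, let $A(\mathfrak w)\subseteq P$ be the inverse image of $\varepsilon(\mathfrak w)$.*

*(c) If $Q$ is admissible and normal in $S$, with $Y\subsetneq Q\subseteq P$, then $A(\mathfrak w)$ is admissible and contained in $Q$ for some nonzero $S$-stable $\mathfrak w$.*

*(d) For $A=A(\mathfrak w)$, the rule $[g,a]\mapsto(\operatorname{Ad}g-1)X_a$ defines an injective homomorphism*
$$[S,A]\big/[S,Y][A,A]\longrightarrow\mathfrak g(R)\big/\big([S,\mathfrak y]+[\mathfrak a,\mathfrak a]\big),$$
*where $\mathfrak a\subseteq\mathfrak u$ is the inverse image of $\mathfrak w$.*

*(e) For $A=A(\mathfrak v)$, the same rule for $g\in P$, together with $\log$ on $B_u(R)$ and on $\Gamma_{d-1}\cap Y$, defines an injective homomorphism*
$$[P,A]\,B_u(R)\,(\Gamma_{d-1}\cap Y)\,[S,Y]\big/[S,Y]\longrightarrow\mathfrak g(R)/[S,\mathfrak y].$$

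*Proof.* By (T), it suffices to treat $R=k[t]/(t^d)$ with $\operatorname{char}k=0$, checking along the way that the assertions are first-order. In this setting $G(R)$ is the group of $k$-points of a Weil restriction with Lie algebra $\mathfrak g(R)$. Jordan decompositions are therefore available, as are $\exp$ and $\log$.

Let $\mathcal J$ be a nilpotent subalgebra, and put $\mathfrak j:=\{X:\operatorname{ad}X\in\mathcal J\}$. The semisimple parts of elements of $G_{\mathcal J}$ and of $\mathfrak j$ are central. The Lie algebra $\mathfrak j$ is nilpotent, so its nilpotent elements form an ideal $\mathfrak j_0$, which is also an $R$-submodule. Since $\exp\mathcal J=1+\mathcal J$, we obtain
$$G_{\mathcal J}=Z(R)\exp\mathfrak j_0,\qquad\mathfrak j=\mathfrak z(R)+\mathfrak j_0.\tag{2.1}$$
Thus $P/Y$ is the unipotent group with Lie algebra $\mathfrak u/\mathfrak y$, and $[P,\mathfrak y]=[\mathfrak u,\mathfrak y]$.

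(a) The group $S$ consists of the $k$-points of a closed subgroup of the Weil restriction. Let $H$ be the image of this subgroup in $G_k$. The kernel is unipotent, so $S$ maps onto $H(k)$.

The set $H(\bar k)$ is defined in $\bar k((t))$ by a fixed formula with parameters. Eliminate valued field quantifiers, and then quantifiers over $\bar k$. This places $H(\bar k)$ in a fixed constructible family, which bounds the degree of its equations.

For each $i\ge1$, the exponential maps $L(S)\cap t^i\mathfrak g(R)$ onto $S\cap\Gamma_i$. These two sets therefore have the same leading terms. This statement is first-order, and over a finite ring it gives the equality of orders.

(b) Let $\varepsilon$ be induced by the exponential of $\mathfrak u/\mathfrak y$. The only point that is not immediate is its description by $E$.

Let $X$ represent an element of $\mathfrak v$, and put $x:=\operatorname{ad}X$. Then $tx\in\mathcal A(Y)$. Since $x$ is nilpotent, Cayley–Hamilton gives $x^n\in tR[x]$. Hence $x^{n^2+1}$ lies in the ideal $t^nxR[x]$ of $R[x]$. This ideal is spanned by the $t^nx^i$ with $1\le i\le n$, so it is contained in $\mathcal A(Y)$. It follows that $\exp x\in E(x)(1+\mathcal A(Y))$, as required.

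(c) Put $\mathcal Q_0:=\mathcal A(Q)$ and $\mathcal Q_{i+1}:=\mathcal A(Y)+\mathcal Q_i^2+t\mathcal Q_i$. These are $S$-stable subalgebras, and by nilpotency they decrease to $\mathcal A(Y)$. Take the last $i$ with $G_{\mathcal Q_i}\ne Y$.

By (2.1), the space $\{X:\operatorname{ad}X\in\mathcal Q_i\}/\mathfrak y$ is nonzero and is killed by $t$. The group $P$ acts unipotently on it. Its $P$-fixed subspace $\mathfrak w$ is therefore a nonzero $S$-stable subspace of $\mathfrak v$. Let $\mathfrak a$ be the inverse image of $\mathfrak w$. Since $\mathcal Q_i^2\subseteq\mathcal Q_{i+1}$, the module $\mathcal Q_{i+1}+\operatorname{ad}\mathfrak a$ is a subalgebra, and the corresponding admissible subgroup is $A(\mathfrak w)$.

(d), (e) We first bound commutator widths. Let $A=A(\mathfrak w)=Z(R)\exp\mathfrak a_0$, where $\mathfrak w=0$ is allowed, and let $A\subseteq T\subseteq S$. We claim that $[T,A]=\exp[T,\mathfrak a]$, and that each of its elements is a product of $n^2$ commutators $[g,a]$.

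Put $\mathfrak c_0:=[T,\mathfrak a]$ and $\mathfrak c_{i+1}:=[A,\mathfrak c_i]=[\mathfrak a,\mathfrak c_i]$. These are ideals of $\mathfrak a$, and $[T,A]\subseteq\exp\mathfrak c_0$. The group $A$ acts unipotently on $\mathfrak c_0/t\mathfrak c_0$, which has dimension at most $n$. Hence $\mathfrak c_n\subseteq t\mathfrak c_0$.

For $0\le i<n$, choose $R$-module generators
$$\delta_{ij}=(\operatorname{Ad}g_{ij}-1)X_{ij}\qquad(1\le j\le n)$$
of $\mathfrak c_i$, with $g_{ij}\in T$ and $X_{ij}\in\mathfrak a_0$. By the Baker–Campbell–Hausdorff formula, $\log[g_{ij},\exp uX_{ij}]-u\delta_{ij}$ is a polynomial in $u\in R$ with coefficients in $\mathfrak c_{i+1}$. Consider
$$\Phi(\mathbf u):=\prod_{i,j}[g_{ij},\exp u_{ij}X_{ij}].$$
The ideals $t^m\mathfrak c_i+t^{m+1}\mathfrak c_0$, ordered lexicographically in $(m,i)$, form a central series of $\mathfrak c_0$. Fix $(m,i)$ and add $t^mv_j$ to each $u_{ij}$. This multiplies $\Phi$ by $\exp(t^m\sum_jv_j\delta_{ij})$ modulo the next term of the series. By successive approximation, $\Phi$ maps onto $\exp\mathfrak c_0$. This proves the claim.

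By the claim, the numerators and denominators in (d) and (e) are the exponentials of the corresponding Lie algebras, and the quotients are abelian. So $\log$ induces injective homomorphisms between the stated groups.

These homomorphisms follow the stated rule. Indeed, $\log[g,\exp X]-(\operatorname{Ad}g-1)X$ lies in $[\mathfrak a,\mathfrak a]$ in case (d), and in $[\mathfrak a,\mathfrak y]\subseteq[S,\mathfrak y]$ in case (e).

Finally, the width bound is first-order: it says that the products of $n^2$ commutators form a subgroup. Given this bound, well-definedness, additivity and injectivity of the maps involve only words of bounded length. Thus (T) applies. ∎

## 3. Inducing data for irreducible representations

Let $S$ be admissible. Let $\mathcal J$ be the largest nilpotent ideal of $\mathcal A(S)$, and put $P(S):=G_{\mathcal J}$. This group is definable from $S$, because a subalgebra is nilpotent exactly when $x^n\equiv0\pmod{\mathfrak m}$ for all its elements $x$.

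Write $O_p(S)$ for the largest normal $p$-subgroup of $S$. The group $C(R)=C(\mathbb F_q)$ embeds in the centre of $S/O_p(S)$. For a subgroup $D\subseteq C(R)$ with cyclic quotient, let $\mu(S,D)$ be the least degree of an irreducible character of $S/O_p(S)$ whose kernel meets $C(R)$ in $D$.

**Lemma 3.1.** *Let $H$ be attached to $S$ as in Proposition 2.1(a).*

*(a) $P(S)=O_p(S)Z(R)$.*

*(b) Every $S$-invariant irreducible character $\theta$ of $O_p(S)$ has an extension $\hat\theta$ to $S$ whose kernel contains $C(R)$.*

*(c) There is a finite set $\Pi\subset\mathbb Q[T]$, depending only on $G$, such that*
$$|G(\mathbb F_q):H(\mathbb F_q)|\,\mu(S,D)=\pi(q)\tag{3.1}$$
*for some $\pi\in\Pi$. For fixed $\pi$, this is a condition on $D$ and on the coefficients of the equations of $H$. If $C$ is trivial, the condition is definable in the ring language of $\mathbb F_q$.*

*Proof.* (a) The group $P(S)/Z(R)$ embeds in the $p$-group $1+\mathcal J$, so $P(S)\subseteq O_p(S)Z(R)$. Conversely, the elements $g-1$ with $g\in O_p(S)$ generate a nilpotent ideal of the group ring $R[S]$.

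(b) The number of components of $H$ is bounded, and hence smaller than $p$. So $S/O_p(S)=\bar H(\mathbb F_q)$, where $\bar H$ is the quotient of $H$ by its unipotent radical.

Let $\tilde H$ be the simply connected cover of the derived group of $\bar H^\circ$. The map $\tilde H(\mathbb F_q)\to\bar H(\mathbb F_q)$ has kernel of order prime to $p$ and image of index prime to $p$. For large $p$, the Schur multiplier of $\tilde H(\mathbb F_q)$ is trivial [St]. Thus the multiplier of $S/O_p(S)$ has order prime to $p$.

The obstruction to extending $\theta$ has $p$-power order [Is, Chapter 11], so it vanishes. Since $\theta(1)$ is a power of $p$, we may twist the extension so that its determinant has $p$-power order. It is then trivial on the central $p'$-group $C(R)$.

(c) The orders and irreducible character degrees of connected reductive groups of bounded dimension over $\mathbb F_q$ are values of finitely many polynomials. This is due to Steinberg and Lusztig; see [Ge, §3]. By Clifford theory, the same holds when the number of components is bounded.

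So the left side of (3.1) is given by finitely many rational functions of $q$. A rational function that is not a polynomial takes integer values at only finitely many integers. Such functions may therefore be discarded.

If $C$ is trivial then $\mu(S,D)=1$, and only the orders of the groups matter. Stratify the parameter space of $H$ so that the component group, unipotent radical and reductive quotient exist in families. On each stratum, choose a finite étale Galois cover that makes the component group and the based root datum constant.

By the order formula, $|H(\mathbb F_q)|$ is then a polynomial in $q$ determined by the conjugacy class of the cyclic group generated by Frobenius in this cover. This class is a first-order condition on the parameters. The same applies to $G$. ∎

**Definition 3.2.** A *datum* is a quadruple $\delta=(S,Y,\lambda,D)$ with the following properties, where $P:=P(S)$ and the notation is that of Proposition 2.1.

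1. $S$ and $Y$ are admissible, $Y$ is normal in $S$, and $\Gamma_{d-1}\subseteq Y\subseteq P$.
2. $\varepsilon:\mathfrak v\to P/Y$ is bijective.
3. $\lambda\in\mathfrak g^*(R)$ vanishes on $[S,\mathfrak y]$, and the alternating form $\lambda([\cdot,\cdot]):\mathfrak v\times\mathfrak v\to\mathfrak m^{d-1}$ is nondegenerate.
4. $D$ is a subgroup of $C(R)$ with cyclic quotient.

Its *type* is $(\lambda\bmod\mathfrak m,\ \lambda|_{\mathfrak b},\ D)$, and its *cost* is
$$c(\delta):=|\Gamma:S|\;|P:Y|^{1/2}\,\mu(S,D).$$

The data form a uniformly definable set. By Proposition 2.1(a) and Lemma 3.1(c), we have $c(\delta)=\pi(q)q^{a(\delta)}$ with $\pi\in\Pi$ and
$$a(\delta)=\operatorname{length}\frac{\mathfrak m\mathfrak g(R)}{L(S)\cap\mathfrak m\mathfrak g(R)}+\frac12\dim\mathfrak v\in\mathbb Z_{\ge0}.\tag{3.2}$$
Multiplying $\lambda$ by a unit of $R$ gives another datum with the same cost.

We say that an irreducible representation $\rho$ of $\Gamma$ has *type* $(\bar\lambda,\omega,D)$ if it lies over $\psi_{\bar\lambda}$, if $B_u(R)$ acts by $\psi\circ\omega\circ\log$ with $\omega\in\mathfrak b^*(R)$, and if $\ker\rho\cap C(R)=D$.

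**Theorem 3.3.** *The same types occur for data as for irreducible representations of $\Gamma$. For each type, the least degree of an irreducible representation equals the least cost of a datum.*

*Proof.* Let $\delta$ be a datum. By Proposition 2.1(e), $\psi\circ\lambda$ defines a character of a subgroup of $Y/[S,Y]$. Extend it to an $S$-invariant linear character $\zeta$ of $Y$. By Proposition 2.1(b),
$$\zeta([a,a'])=\psi(\lambda([X_a,X_{a'}]))\qquad(a,a'\in P),$$
and this pairing is nondegenerate on $P/Y$.

Hence a unique irreducible character of $P$ lies over $\zeta$, and it has degree $|P:Y|^{1/2}$. By Lemma 3.1(a), its restriction $\theta$ to $O_p(S)$ is irreducible and $S$-invariant. Let $\sigma$ realize $\mu(S,D)$. Then $\operatorname{Ind}_S^\Gamma(\hat\theta\sigma)$ has degree $c(\delta)$, and each of its irreducible constituents has the type of $\delta$.

Conversely, let $\rho$ be irreducible of type $(\bar\lambda,\omega,D)$. The stabilizer of $\psi_{\bar\lambda}$ is admissible: it corresponds to the algebra of all $x$ with $\bar\lambda\circ x\equiv0\pmod{\mathfrak m}$. We may therefore choose a minimal admissible $S\supseteq\Gamma_{d-1}$ such that $\rho=\operatorname{Ind}_S^\Gamma\rho_0$, with $\Gamma_{d-1}$ acting in $\rho_0$ by the scalar $\psi_{\bar\lambda}$.

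Put $P:=P(S)$. Let $Y\subseteq P$ be maximal among the admissible normal subgroups of $S$ on which $\rho_0$ is scalar. Such subgroups exist, since $Z(R)$ is one. Let $\zeta$ be the scalar character of $Y$. Put $A:=A(\mathfrak v)$, and let $\mathfrak a$ be the inverse image of $\mathfrak v$.

The character $\zeta$ is trivial on $[S,Y]$. By Proposition 2.1(e), there is $\lambda\in\mathfrak g^*(R)$ vanishing on $[S,\mathfrak y]$ such that
$$\zeta([g,a])=\psi\big(\lambda((\operatorname{Ad}g-1)X_a)\big)\qquad(g\in P,\ a\in A),$$
and such that $\zeta=\psi\circ\lambda\circ\log$ on $B_u(R)$ and on $\Gamma_{d-1}\cap Y$. Consider the normal subgroup
$$Q:=\{g\in P:\zeta([g,A])=1\}\supseteq Y$$
of $S$. It equals $P\cap G_{\mathcal B}$ for the subalgebra $\mathcal B:=\{x:x\mathfrak a\subseteq\mathfrak a\cap\ker\lambda\}$. So $Q$ is admissible.

We claim that $Q=Y$. Otherwise, Proposition 2.1(c) gives an admissible normal subgroup $A'=A(\mathfrak w)$ with $Y\subsetneq A'\subseteq Q\cap A$. The group $\rho_0(A')$ is abelian. Let $\alpha$ be a linear constituent of $\rho_0|_{A'}$.

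The character $\alpha$ is trivial on $[S,Y][A',A']$. By Proposition 2.1(d), there is $\lambda'\in\mathfrak g^*(R)$ vanishing on $[S,\mathfrak y]$ such that
$$\alpha([g,a])=\psi\big(\lambda'((\operatorname{Ad}g-1)X_a)\big)\qquad(g\in S,\ a\in A').$$
Just as for $Q$, it follows that the stabilizer of $\alpha$ in $S$ is admissible. This stabilizer contains $\Gamma_{d-1}$, and $\rho_0$ is induced from it. By minimality it equals $S$. Then $\rho_0$ is scalar on $A'$, contradicting the maximality of $Y$. This proves the claim.

Consequently $P/Y$ embeds in the character group of $A/Y$. So $P=A$, and the commutator pairing on $P/Y$ is nondegenerate. In particular, every element of $P$ that acts as a scalar lies in $Y$, which gives $\Gamma_{d-1}\subseteq Y$. Thus $\delta:=(S,Y,\lambda,D)$ is a datum of the given type.

As before, $\zeta$ determines an $S$-invariant irreducible character $\theta$ of $O_p(S)$, and $\rho_0$ lies over it. By Gallagher's theorem [Is, Corollary 6.17], $\rho_0=\hat\theta\sigma$ for an irreducible character $\sigma$ of $S/O_p(S)$. The kernel of $\sigma$ meets $C(R)$ in $D$. Hence $\dim\rho\ge c(\delta)$. ∎

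## 4. A criterion for faithfulness

**Proposition 4.1.** *The number $m_{\mathrm{faithful}}(\Gamma)$ is the minimum of $\sum_{i=1}^k\dim\rho_i$ over all tuples of irreducible representations whose types $(\lambda_i,\omega_i,D_i)$ satisfy the following conditions.*

*(F1) If $X\in\mathfrak g(\mathbb F_q)$ and $\lambda_i(gX)=\lambda_i(X)$ for all $i$ and all $g\in G(\mathbb F_q)$, then $X\in\mathfrak z(\mathbb F_q)$.*

*(F2) $\bigcap_iD_i=1$.*

*(F3) The $\omega_i$ span $\mathfrak b^*(R/\mathfrak m^e)$ over $\mathbb F_p$.*

*(F4) $k\ge z(R)$.*

*Proof.* Suppose that $\bigoplus\rho_i$ is faithful. Then its central characters generate the dual of $Z(R)$, which gives (F2), (F3) and (F4). If (F1) failed for $X$, some nonzero $gX-X$ would define an element of $\Gamma_{d-1}$ in the kernel.

Conversely, assume (F1)–(F4). By (F2) and (F3), the central characters restrict to generators of the dual of $B(R)$. Gaschütz's lemma [Ga] says that a generating $k$-tuple of a quotient of a $k$-generated finite group lifts to a generating $k$-tuple. By (F4), our generators therefore lift to generators of the dual of $Z(R)$.

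Every character of $Z(R)/B(R)$ extends to a linear character of $\Gamma$, because $Z(R)\cap[\Gamma,\Gamma]\subseteq B(R)$. So after twisting the $\rho_i$, we may assume that the kernel $N$ of $\bigoplus\rho_i$ meets $Z(R)$ trivially. Twisting changes each $\lambda_i$ by an invariant functional, so (F1) still holds.

We first show that $N\cap\Gamma_{d-1}=1$. Let $X$ be the leading term of an element of this intersection. Each function $g\mapsto\lambda_i(gX)$ takes its values in an additive subgroup of $\mathbb F_q$ of order $q/p$.

On the other hand, a nonconstant function of bounded degree on the geometrically irreducible variety $G_{\mathbb F_q}$ has fibres with $O(q^{n-1})$ rational points. It therefore takes at least $cq$ values, where $c>0$ depends only on $G$. For $p>1/c$ our functions must be constant. By (F1), $X$ is central, and so $X=0$.

Now let $\gamma\in N$. It centralizes $\Gamma_{d-1}$, so $\gamma\in Z(R)\Gamma_1$. Suppose that $\gamma\in Z(R)\gamma'$, where $\gamma'\in\Gamma_i$ has leading term $X$.

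- If $i\le d-2$, the commutators of $\gamma$ with $\Gamma_{d-1-i}$ lie in $N\cap\Gamma_{d-1}=1$. Hence $[X,\mathfrak g(\mathbb F_q)]=0$.
- If $i=d-1$, the commutators of $\gamma$ with $\Gamma$ show in the same way that $G(\mathbb F_q)$ fixes $X$.

In both cases $X\in\mathfrak z(\mathbb F_q)$. Since $Z$ is smooth, $\gamma\in Z(R)\Gamma_{i+1}$. By induction $\gamma\in Z(R)$, and so $N=1$. ∎

## 5. Polynomiality along all finite truncated valuation rings

*Proof of Theorem 1.1.* By Theorem 3.3 and Proposition 4.1, the faithful dimension is the least total cost of a tuple of data satisfying (F1)–(F4). The length of such a tuple is unbounded. We first reduce to tuples of bounded length.

For an integer $t\ge0$, let $U_t\subseteq\mathfrak b^*(R)$ be the subgroup generated by the $\omega$-components of the data of cost at most $t$. It is an $R$-submodule, because data can be scaled by units. We have $U_0=0$ and $U_t=\mathfrak b^*(R)$ for large $t$. Let $V_t$ be the image of $U_t$ in $V:=\mathfrak b^*(R/\mathfrak m^e)$. The trivial representation supplies a datum of cost $1$.

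Put $s_0:=n+|C(\overline{\mathbb Q})|$. A *core* is a tuple $\delta_1,\dots,\delta_s$ of data, with $s\le s_0$, satisfying (F1) and (F2). Condition (F1) concerns an intersection of subspaces of $\mathfrak g(\mathbb F_q)$, and (F2) an intersection of subgroups of $C(R)$. Hence every tuple satisfying these conditions contains a core.

*Step 1: completing a core.* Let $w_t$ be the $\mathbb F_p$-rank of the images of $\omega_1,\dots,\omega_s$ in $V/V_t$. To achieve (F3), we must add at least
$$f\operatorname{length}(V/V_t)-w_t$$
data of cost greater than $t$. To achieve (F4) as well, we must add at least $\max(fel-w_0,\ z(R)-s)$ data in all.

These bounds can be attained simultaneously. Extend the span of the core greedily, in order of increasing cost, and then add data of cost $1$ as needed. The least total cost of a tuple containing the core is therefore
$$z(R)+\sum_{j=1}^s(c(\delta_j)-1)+\max(0,s-w_0-\kappa)-\sum_{t\ge1}w_t+f\sum_{t\ge1}\operatorname{length}(V/V_t).\tag{5.1}$$

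Write $\mathfrak b^*(R)/U_t\cong\bigoplus_{i=1}^lR/\mathfrak m^{\nu_i(t)}$, with $\nu_1(t)\ge\dots\ge\nu_l(t)$. Each $\nu_i$ is non-increasing in $t$. Let $\tau_i(\ell)$ be the least $t\ge1$ with $\nu_i(t)\le\ell$. Since $\operatorname{length}(V/V_t)=\sum_i\min(\nu_i(t),e)$, we obtain
$$\sum_{t\ge1}\operatorname{length}(V/V_t)=\sum_{\ell=0}^{e-1}\sum_{i=1}^l(\tau_i(\ell)-1).\tag{5.2}$$

*Step 2: removing the prime field.* Our language does not name $\mathbb F_p$, so we must express the relevant ranks through lengths. Scale the members of the core by units $u_1,\dots,u_s$. This preserves their costs and conditions (F1) and (F2).

By Rado's theorem [Ox, §11.2], the largest rank of a tuple with one entry from each of the sets $\Omega_1,\dots,\Omega_s$ in a vector space is
$$\min_I\Big(\operatorname{rank}\bigcup_{j\in I}\Omega_j+s-|I|\Big).$$
The $\mathbb F_p$-span of $R^\times\omega_j$ is $R\omega_j$. Thus the largest possible value of $w_t$ is
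$$w_t^*:=\min_{I\subseteq\{1,\dots,s\}}\left(f\operatorname{length}\frac{V_t+\sum_{j\in I}R\omega_j}{V_t}+s-|I|\right).\tag{5.3}$$

One choice of units attains all the $w_t^*$ at once. To see this, for $1\le k\le w_0^*$ let $t_k$ be the largest $t$ with $w_t^*\ge k$. It suffices to arrange that $w_{t_k}\ge k$ for each $k$.

Each of these conditions is implied by the nonvanishing of a suitable minor. This minor is a nonzero polynomial of degree at most $s$ in the $\mathbb F_p$-coordinates of $(u_j)\in(R/pR)^s$. The condition that $u_j$ is a unit is implied by the nonvanishing of a linear form. The product of all these polynomials has degree at most $s^2+s<p$, so it is nonzero at some point.

Expression (5.1) is non-increasing in each $w_t$. When minimizing over cores, we may therefore replace $w_t$ by $w_t^*$. For $1\le j\le s$, let $\tau'_j$ be the least $t\ge1$ with $w_t^*<j$. Then $\sum_{t\ge1}w_t^*=\sum_j(\tau_j'-1)$. Combining this with (5.1) and (5.2) gives
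$$m_{\mathrm{faithful}}(\Gamma)=\kappa+h+f\sum_{\ell=0}^{e-1}g(\ell),\tag{5.4}$$
where
$$g(\ell):=\sum_{i=1}^l\tau_i(\ell),\qquad h:=\min_{\text{cores}}\Big(\sum_{j=1}^s\big(c(\delta_j)-\tau'_j\big)+\max(0,s-w_0^*-\kappa)\Big).$$

*Step 3: quantifier elimination.* Add the conditions (3.1) to the language as predicates on the residue field. If $C$ is trivial, this is unnecessary by Lemma 3.1(c). By (3.2), the polynomial and the exponent that give the cost of a datum are now definable.

Consider sums $\sum_{j\le k}c_jq^{a_j}$, with $k$ bounded and the $c_j$ in a fixed finite subset of $\mathbb Q$. For large $q$, the sign of such a sum is the sign of its leading coefficient after equal exponents are collected. Comparisons between such sums are therefore Presburger conditions on the exponents.

In particular, costs can be compared definably, and $U_{c(\delta)}$ is uniformly definable from $\delta$. Each $\tau_i(\ell)$ and each $\tau'_j$ is the cost of a datum, because $1$ is a cost and $U_t$ changes only at costs. The explicit parameters $f$ and $\kappa$ affect $h$ only through $\min(f,s_0)$ and $\min(\kappa,s_0)$. Fix these two values.

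It follows that $g(\ell)$ and $h$ have the form $\sum_jc_jq^{a_j}$, with $(c_j)$ drawn from a fixed finite list and $a_j\ge0$. For each member of the list, the relations
$$g(\ell)=\sum_jc_jq^{a_j},\qquad h=\sum_jc_jq^{a_j}$$
are defined by formulas whose only free variables are $(d,\ell,\mathbf a)$ and $(d,e,\mathbf a)$ respectively.

Apply (Q) to these formulas. Partition the prime powers according to $\min(f,s_0)$ and the truth values of the resulting finitely many sentences about $\mathbb F_q$. On each part, the relations above become fixed Presburger sets, independent of the local field.

For each value of the parameters, select the first vector $(c_j)$ that occurs and the lexicographically least $\mathbf a$. This selection is Presburger definable, and hence piecewise affine. So $g$ and $h$ are given by Presburger polynomials, and (5.4) is the asserted formula.

Finally, suppose that $B$ is connected. Then $C$ is trivial, and all the sentences are in the language of rings. By Ax's theorem [Ax], for large $p$ each of them is equivalent to a Boolean combination of assertions that a polynomial in $\mathbb Z[T]$ has a root in $\mathbb F_q$. By [BMRS, Section 2], the corresponding sets of pairs $(p,f)$ are finite unions of products of Frobenius sets and arithmetic progressions. ∎

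**Remark 5.1.** Suppose that $G$ is unipotent. Then $C$ is trivial and $\Gamma$ is a $p$-group. Every nontrivial normal subgroup of $\Gamma$ contained in $\Gamma_{d-1}$ has a nonzero $G(\mathbb F_q)$-fixed vector, so it meets $Z(R)$. The proof of Proposition 4.1 then shows that (F1) is redundant. We may use the empty tuple in place of a core, and $h=0$.

## 6. Explicit formulas

The lower bound in Theorem 1.2 is an analogue of the Kac–Weisfeiler bound for modular Lie algebras. The matching construction is the Heisenberg–Weil construction used for supercuspidal representations; compare [Yu].

*Proof of Theorem 1.2.* Put $r:=r(\lambda)$. Let $\rho$ lie over $\psi_\lambda$, and let $\rho_0$ be its Clifford correspondent, taken to be unitary. Then $\dim\rho=|G(\mathbb F_q)\cdot\lambda|\dim\rho_0$.

Choose a complement $W$ to the radical of $\lambda([\cdot,\cdot])$ in $\mathfrak g(\mathbb F_q)$. For $1\le i\le d-2$, choose one element of $\Gamma_i$ with each leading term in $W$. Form the $q^{2r(d-2)}$ products $x_1\cdots x_{d-2}$ of these elements.

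If $x\ne x'$ are two such products, then $y:=x^{-1}x'$ lies in some $\Gamma_i$ with $i\le d-2$ and has leading term in $W\setminus\{0\}$. So there is $\gamma\in\Gamma_{d-1-i}$ with $\psi_\lambda([\gamma,y])\ne1$. This forces $\operatorname{tr}\rho_0(y)=0$. The operators $\rho_0(x)$ are therefore pairwise orthogonal, and $\dim\rho_0\ge q^{r(d-2)}$.

For the upper bound we first lift $\lambda$. Let $H$ be a coadjoint stabilizer over a field of characteristic zero. The quotient $H/[H,H^\circ]$ has central identity component, and hence finite derived group. So the Lie algebra of the derived group $H'$ is spanned, over the algebraic closure, by the vectors $(\operatorname{Ad}h-1)X$ with $h\in H$ and $X\in\operatorname{Lie}H$. The stabilized functional vanishes on it.

By spreading out and Noetherian induction, for large $p$ we can stratify $\mathfrak g^*$ into smooth pieces with the following properties. Over each piece the stabilizer scheme $H$ is smooth. It has a smooth closed subgroup $H'$ containing all commutators, and the functional vanishes on $\operatorname{Lie}H'$. On ideals of cube zero, the truncated exponential identifies the congruence subgroups of $G$, $H$ and $H'$ with the corresponding Lie algebras.

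Lift $\lambda$ to an $R$-point $\tilde\lambda$ of its stratum, and let $H$ now denote the stabilizer of $\tilde\lambda$. Put $j:=\lfloor d/2\rfloor$, so that $\Gamma_j=\exp(\mathfrak m^j\mathfrak g(R))$. Let $W_0$ be the symplectic space $(\mathfrak g/\operatorname{Lie}H)(\mathbb F_q)$ if $d$ is odd, and let $W_0:=0$ if $d$ is even. The map
$$\exp(\varpi^jX)\longmapsto\big(\bar X,\ \psi(\varpi^j\tilde\lambda(X))\big)$$
is an $H(R)$-equivariant homomorphism from $\Gamma_j$ to the Heisenberg group of $W_0$. Here $H(R)$ acts through $\operatorname{Sp}(W_0)$. Pulling back the Heisenberg–Weil representation [Gé] gives a representation of $H(R)\ltimes\Gamma_j$ of degree $|W_0|^{1/2}$.

The character $\psi\circ\tilde\lambda\circ\log$ of $H(R)\cap\Gamma_j$ is trivial on $H'(R)\cap\Gamma_j$. It therefore extends to a linear character of $H(R)$. After we twist the action of $H(R)$ by this character, the two actions of $H(R)\cap\Gamma_j$ agree. So the representation descends to $H(R)\Gamma_j$.

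The induced representation of $\Gamma$ lies over $\psi_\lambda$ and has degree
$$|G(\mathbb F_q)\cdot\lambda|\;q^{2r(j-1)}\,|W_0|^{1/2}=|G(\mathbb F_q)\cdot\lambda|\;q^{r(d-2)}.$$
By the lower bound it is irreducible. ∎

**Corollary 6.1.** *Suppose that $B$ is trivial, or that $B$ is connected and $e=1$. Then, for $p$ large and $d\ge2$,*
$$m_{\mathrm{faithful}}(G(R))=\min\sum_{i=1}^k|G(\mathbb F_q)\cdot\lambda_i|\;q^{(d-2)r(\lambda_i)}.$$
*The minimum is over all $k\ge z(R)$ and all $\lambda_1,\dots,\lambda_k\in\mathfrak g^*(\mathbb F_q)$ that satisfy (F1) and whose restrictions span $\mathfrak b^*(\mathbb F_q)$ over $\mathbb F_p$.*

*Proof.* Condition (F2) is vacuous. Condition (F3) depends only on the $\lambda_i$, because $\omega_i\equiv\lambda_i|_{\mathfrak b}\pmod{\mathfrak m}$. Apply Proposition 4.1 and Theorem 1.2. ∎

For the affine group of the line, the only coadjoint orbit that is not a point has size $q(q-1)$. The corollary gives $q^d-q^{d-1}$, in agreement with [BMS16, Theorem 1.5].

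We end by showing why Theorem 1.1 needs more general exponents than (1.1).

**Example 6.2.** Consider the Lie ring with basis $u_1,\dots,u_4,v_1,\dots,v_4,w,x,y$, whose only nonzero brackets are given by
$$\big([u_i,v_j]\big)_{i,j}=\begin{pmatrix}w&x\\x&y\end{pmatrix}\oplus\begin{pmatrix}w-y&x\\x&y\end{pmatrix}.$$
Let $G$ be the associated unipotent group. By [BMRS, Proposition 3.2], a central character $(w,x,y)\in R^3$ contributes a degree equal to the size of the image of this matrix.

Over a field, a nonzero point has rank at least $2$, with equality only when $x=y=0$. The points $(0,0,1)$ and $(1,1,1)$ have rank $3$. So the polynomial in (1.1) would have to be $g(T)=T^2+2T^3$.

Take $R=\mathbb Z_p[\sqrt p]/(p^2)$, so that $(d,e,f)=(4,2,1)$. The six vectors
$$(\varpi,0,0),\quad(1,0,0),\quad(1,\varpi,\varpi^2),\quad(0,0,\varpi),\quad(0,0,1),\quad(1,1,1)$$
form an $\mathbb F_p$-basis of $(R/\mathfrak m^2)^3$. They contribute the degrees $p^6,p^8,p^8,p^9,p^{12},p^{12}$. The sum of these degrees is smaller than $g(p^4)+g(p^3)$ by $p^9-p^8$.

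## References

[Ax] J. Ax, *The elementary theory of finite fields*, Ann. of Math. 88 (1968).

[AK] J. Ax and S. Kochen, *Diophantine problems over local fields I*, Amer. J. Math. 87 (1965).

[BKMS] M. Bardestani, C. Karimianpour, K. Mallahi-Karai and H. Salmasian, *Faithful representations of Chevalley groups over quotient rings of non-Archimedean local fields*, Groups Geom. Dyn. 11 (2017).

[BMRS] M. Bardestani, K. Mallahi-Karai, D. Rumiantsau and H. Salmasian, *Polynomiality of the faithful dimension for nilpotent groups over finite truncated valuation rings*, arXiv:2204.12412.

[BMS16] M. Bardestani, K. Mallahi-Karai and H. Salmasian, *Minimal dimension of faithful representations for $p$-groups*, J. Group Theory 19 (2016).

[BMS19] M. Bardestani, K. Mallahi-Karai and H. Salmasian, *Kirillov's orbit method and polynomiality of the faithful dimension of $p$-groups*, Compos. Math. 155 (2019).

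[BG] J. Bourgain and A. Gamburd, *Expansion and random walks in $\mathrm{SL}_d(\mathbb Z/p^n\mathbb Z)$: I*, J. Eur. Math. Soc. 10 (2008).

[CL] R. Cluckers and F. Loeser, *Constructible motivic functions and motivic integration*, Invent. Math. 173 (2008).

[Ga] W. Gaschütz, *Zu einem von B. H. und H. Neumann gestellten Problem*, Math. Nachr. 14 (1955).

[Ge] M. Geck, *A first guide to the character theory of finite groups of Lie type*, arXiv:1705.05083.

[Gé] P. Gérardin, *Weil representations associated to finite fields*, J. Algebra 46 (1977).

[Ha] Z. Halasi, *On the characters and commutators of finite algebra groups*, J. Algebra 275 (2004).

[HMR] E. Hrushovski, B. Martin and S. Rideau, *Definable equivalence relations and zeta functions of groups*, with an appendix by R. Cluckers, J. Eur. Math. Soc. 20 (2018).

[Is] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.

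[Ja] A. Jackson, *A polynomial result for dimensions of irreducible representations of smooth affine group schemes over principal ideal local rings*, arXiv:2405.13724.

[KM] N. Karpenko and A. Merkurjev, *Essential dimension of finite $p$-groups*, Invent. Math. 172 (2008).

[Ox] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.

[Pas] J. Pas, *Uniform $p$-adic cell decomposition and local zeta functions*, J. Reine Angew. Math. 399 (1989).

[SZ] A. Stasinski and M. Zordan, *Rationality of representation zeta functions of compact $p$-adic analytic groups*, arXiv:2007.10694.

[St] R. Steinberg, *Generators, relations and coverings of algebraic groups II*, J. Algebra 71 (1981).

[Yu] J.-K. Yu, *Construction of tame supercuspidal representations*, J. Amer. Math. Soc. 14 (2001).
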